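\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm,algpseudocode,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\MaxFlow}{\mathrm{MaxFlow}}
\newcommand{\Flow}{\mathrm{Flow}}

\title{Cactus Representations in Polylogarithmic Max-flow\\ via Random Prefix Mincuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{Steiner cactus} stores every partition of a terminal set that is made by a minimum Steiner cut of a graph, in space linear in the number of terminals. A \emph{Steiner hypercactus} does the same for a hypergraph. He, Huang, and Saranurak [SODA'24] proved that both can be built with polylogarithmically many max-flow computations.

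We give a short, self-contained proof of their theorem, with one algorithm for graphs and hypergraphs. The algorithm orders the terminals at random, separates each terminal from all earlier ones, and reads the representation off the residual networks. Its output is always correct, and the overhead over max-flow drops from $O(\log^4 n)$ to $O(\log^2 n)$ with high probability.
\end{abstract}

\tableofcontents

\section{Introduction}

A weighted undirected graph on $n$ vertices can have quadratically many minimum cuts (\emph{mincuts}). Dinitz, Karzanov, and Lomonosov~\cite{DKL76} showed that a single graph of size $O(n)$, made of cycles and edges joined in a tree-like way, encodes all of them. This graph is the \emph{cactus representation}.

\paragraph{Steiner cactus and hypercactus.}
Given a set $\T$ of terminals, a \emph{Steiner mincut} is a cheapest cut with terminals on both sides. The partitions of $\T$ made by these cuts are encoded by a cactus of size $O(|\T|)$~\cite{DV94}. The same holds for hypergraphs if the cactus may contain hyperedges~\cite{Che99,FJ99}.

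\paragraph{Fast algorithms.}
Global mincuts of graphs admit near-linear time cactus constructions based on tree packing~\cite{KP09,HHS24b}. For global mincuts of hypergraphs, Chekuri and Xu~\cite{CX17} repeatedly split the input along a mincut, which costs a factor of about $n$ over linear time. Recent work implements their method~\cite{CSUW26} and extends it to symmetric submodular functions~\cite{Xu26}. He, Huang, and Saranurak~\cite{HHS24a} reduced the depth of the splitting recursion to $O(\log|\T|)$, and so built the Steiner cactus and the Steiner hypercactus with polylogarithmically many max-flows. We know of no other proof of their theorem.

\subsection{Our Results}

\begin{theorem}\label{thm:main}
There is a randomized algorithm that, given a weighted hypergraph $G$ with $n$ vertices, $m$ hyperedges and total size $p=\sum_e|e|$, and a set $\T$ of $k\ge2$ terminals, always returns a $\T$-Steiner hypercactus of size $O(k)$. If $G$ is a graph, the output is a $\T$-Steiner cactus.

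The algorithm calls max-flow on networks with $O(n+m)$ vertices and $O(p)$ edges each. With probability at least $1-n^{-11}$, the total size of these networks and the time spent outside the calls are $O(p\log k\log n)$.
\end{theorem}

Let $\MaxFlow(x,y)$ be the time to compute a maximum flow on $x$ vertices and $y$ edges, and let $\MaxFlow(y)=\MaxFlow(y,y)$. As in~\cite{HHS24a}, this function is taken to be non-decreasing, superadditive, and $\Omega(x+y)$.

\begin{corollary}\label{cor:main}
With probability at least $1-n^{-11}$, the running time is $O(\log k\log n)\cdot\MaxFlow(O(p))$. On graphs it is $O(\log k\log n)\cdot\MaxFlow(2n,2m)$.
\end{corollary}

Stopping the algorithm when it exceeds this bound gives both main theorems of~\cite[Theorems 1.1 and 1.2]{HHS24a}. The overhead proved there is $O(\log^4n)$, with failure probability $8n^{-10}$.\footnote{Theorem 5.2 of~\cite{HHS24a} writes the hypergraph bound with $O(n+m)$ as the first argument of $\MaxFlow$. A large hyperedge can occur in many subproblems, there as well as here. What both analyses bound is the number of vertices of each network and the total size of all networks. For a flow bound of the form $y\cdot g(x,y)$ with $g$ non-decreasing, Theorem~\ref{thm:main} gives $O(\log k\log n)\cdot\MaxFlow(O(n+m),O(p))$.} For polynomially bounded integer weights the time is $p^{1+o(1)}$ by~\cite{CKL22}.

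\subsection{Techniques}

\paragraph{The earlier proof.}
The algorithm of~\cite{HHS24a} first computes the mincut value and merges the terminals that no Steiner mincut separates. It then samples terminals at many rates to find either one balanced mincut or all the mincuts around a centroid of the cactus. It recurses on contracted graphs and glues the resulting cacti together. Splitting along a mincut loses the mincuts that cross it, so the gluing has several cases and needs further flows. Hypergraphs require more cases, and a proof that no large hyperedge of the hypercactus is ever split. Our proof has none of these steps.

\paragraph{Random prefix mincuts.}
Number the terminals $1,\dots,k$. Every Steiner mincut, taken on the side without terminal $1$, has a least terminal $i$. It is then a mincut between $i$ and the prefix $\{1,\dots,i-1\}$. So $k-1$ flow problems describe all Steiner mincuts, and no mincut is lost. If the numbering is random, a given vertex matters to the $i$th problem with probability at most $2/i$. The same argument applies to intervals of terminals, which lets us find the relevant vertices by repeated halving (Section~\ref{sec:prefix}).

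\paragraph{Reading off the cactus.}
A rooted hypercactus is a tree with three types of nodes, standing for vertices, cycles, and hyperedges. The nodes with least terminal $i$ form a path. The residual network of the $i$th problem sorts the terminals along this path into a list of groups. Two yes-or-no questions about each pair of consecutive groups determine the nodes of the path and their types (Section~\ref{sec:cactus}).

\paragraph{Sources of the ideas.}
From~\cite{HHS24a} we take the connected version of maximal mincuts, its computation by halving, and the fact that no three such isolating cuts share a vertex. That work builds on the isolating cuts of~\cite{LP20}. It also shows that the branches at a large hyperedge of the hypercactus have equal boundaries, which is the idea behind Lemma~\ref{lem:twins}. Classifying mincuts by their first vertex goes back to Karzanov and Timofeev~\cite{KT86}; see also~\cite{Fle99}. Kolmogorov~\cite{Kol22} computed prefix mincuts of graphs in random order by divide and conquer, with expected overhead $O(n^{0.585})$. Our polylogarithmic bound uses backwards analysis~\cite{Sei93}. Building a tree one path at a time, from strongly connected components and the maximal sets avoiding a pivot, is the plan of the modular decomposition algorithm of Ehrenfeucht, Gabow, McConnell, and Sullivan~\cite{EGMS94}. Apart from textbook facts on cuts, flows, and graph search, everything we use is proved below.

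\section{Preliminaries}\label{sec:prelim}

Let $G=(V,E,w)$ be a connected hypergraph with positive weights.\footnote{If $G$ is disconnected, discard the components without terminals. If several remain, the Steiner mincut value is $0$, and a tree of zero-weight edges with one vertex per component is a Steiner cactus.} A hyperedge \emph{crosses} $X\subseteq V$ if it meets both $X$ and $V\setminus X$. Let $\partial X$ be the set of these hyperedges and $\C(X)$ their total weight. For all $X,Y\subseteq V$, submodularity and posi-modularity state that
\[
\C(X)+\C(Y)\ge\C(X\cap Y)+\C(X\cup Y),\qquad
\C(X)+\C(Y)\ge\C(X\setminus Y)+\C(Y\setminus X).
\]
Let $\vol(X)=\sum_e|e\cap X|$, so that $|X|\le\vol(X)$ and $\vol(V)=p$. The \emph{components} of $X$ are the connected components formed on $X$ by the hyperedges contained in $X$. Thus
\begin{equation}\label{eq:comp}
\partial K\subseteq\partial X\quad\text{whenever $K$ is a union of components of $X$.}
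\end{equation}
We write $\lambda$ for the value of a Steiner mincut and $[a]$ for $\{1,\dots,a\}$. Logarithms are binary.

\paragraph{Maximal mincuts and their cores.}
For disjoint $A,B\subseteq V$ with $A\neq\emptyset$, an \emph{$(A,B)$-cut} is a set $X$ with $A\subseteq X\subseteq V\setminus B$. An \emph{$(A,B)$-mincut} is one of least value.

\begin{lemma}[Nesting]\label{lem:nest}
Let $A'\subseteq A$ and $B'\supseteq B$. If $X$ is an $(A,B)$-mincut and $X'$ is an $(A',B')$-mincut, then $X\cup X'$ is an $(A,B)$-mincut and $X\cap X'$ is an $(A',B')$-mincut.
\end{lemma}
\begin{proof}
The two sets are cuts of the stated kinds, so $\C(X\cup X')\ge\C(X)$ and $\C(X\cap X')\ge\C(X')$. Submodularity forces equality in both.
\end{proof}

In particular there is a largest $(A,B)$-mincut $Y(A,B)$. Its \emph{core} $X(A,B)$ is the union of its components that meet $A$. By~\eqref{eq:comp} the core is an $(A,B)$-mincut, and it contains every $(A,B)$-mincut whose components all meet $A$. Lemma~\ref{lem:nest} gives
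\begin{equation}\label{eq:mono}
Y(A',B')\subseteq Y(A,B)\quad\text{and}\quad X(A',B')\subseteq X(A,B)\qquad\text{if $A'\subseteq A$ and $B'\supseteq B$.}
\end{equation}
In a graph $X(A,B)=Y(A,B)$, since dropping a component $K$ that misses $A$ would lower the value by $\C(K)>0$.

\paragraph{Local flows.}
For $\emptyset\ne A\subseteq R\subsetneq V$, the call $\Flow(A,R)$ computes a maximum flow in the following network. Keep the hyperedges that meet $R$, contract $A$ to a source, and contract $V\setminus R$ to a sink. Unless $G$ is a graph, replace each hyperedge $e$ by an arc $e^-\to e^+$ of capacity $w(e)$ and arcs $v\to e^-$, $e^+\to v$ of infinite capacity for $v\in e$. We call $R$ the \emph{region} of the call. The network has $O(n+m)$ vertices and size $O(\vol(R))$, and it is built in $O(\vol(R))$ time from the incidence lists of $R$.

\begin{fact}[\cite{Law73,PQ80}]\label{fact:flow}
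In the residual network of $\Flow(A,R)$, the vertices of $R$ that cannot reach the sink form $Y(A,V\setminus R)$. For such a vertex $v$, the vertices of $R$ reachable from the source or from $v$ form the smallest $(A,V\setminus R)$-mincut containing $v$.
\end{fact}

\section{Random Prefix Mincuts}\label{sec:prefix}

Name the terminals $1,\dots,k$ in uniformly random order. For an interval $I=\{a+1,\dots,b\}$ of terminals, let $Y_I=Y(I,[a])$ and $X_I=X(I,[a])$. For $I=\{i\}$ we write $Y_i$ and $X_i$. An \emph{$i$-cut} is an $(\{i\},[i-1])$-cut, that is, a vertex set whose least terminal is $i$. An \emph{$i$-mincut} is one of least value.

\begin{theorem}\label{thm:prefix}
Algorithm~\ref{alg:prefix} computes $X_1,\dots,X_k$. With probability at least $1-n^{-11}$, every vertex lies in $O(\log n)$ of these sets and in the regions of $O(\log k\log n)$ flow calls, and the time outside the calls is $O(p\log k\log n)$.
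\end{theorem}

\paragraph{Key insight.}
Among the first $i$ terminals, each is equally likely to come last. We combine this symmetry with the following lemma of He, Huang, and Saranurak, whose counting proof we give in condensed form.

\begin{lemma}[\cite{HHS24a}]\label{lem:three}
Let $A_1,\dots,A_j$ be disjoint nonempty vertex sets and let $B_a=\bigcup_{b\ne a}A_b$. No vertex lies in three of the cores $Z_a=X(A_a,B_a)$.
\end{lemma}
\begin{proof}
Suppose that $Z=Z_1\cap Z_2\cap Z_3$ is nonempty. For $a\le3$, let $Z'_a$ consist of the vertices in $Z_a$ and in neither of the other two sets. It is an $(A_a,B_a)$-cut, so $\C(Z'_a)\ge\C(Z_a)$. Let a hyperedge $e$ cross $\alpha(e)$ of the sets $Z_1,Z_2,Z_3$ and $\beta(e)$ of the sets $Z'_1,Z'_2,Z'_3$. Then
\[
\sum_e w(e)\bigl(\alpha(e)-\beta(e)\bigr)\le0 .
\]
No term is negative. Indeed, $\alpha(e)=0$ implies $\beta(e)=0$, and if $\beta(e)\ge2$ then $e$ crosses $Z_a$ for every $Z'_a$ that it meets.

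It remains to find a positive term. Every component of $Z_1$ meets $A_1$, while $Z$ misses $A_1$. Hence some hyperedge $e\subseteq Z_1$ crosses $Z$, and $\alpha(e)\ge1$. This hyperedge misses $Z'_2$ and $Z'_3$. If it also misses $Z'_1$, then $\beta(e)=0$. Otherwise $\beta(e)=1$ and $e$ crosses both $Z_2$ and $Z_3$. In either case $\alpha(e)>\beta(e)$, a contradiction.
\end{proof}

\paragraph{Bounding the output size.}
For $0\le h\le\lceil\log k\rceil$, cut the sequence $1,\dots,k$ into consecutive intervals of length $2^h$, the last possibly shorter. These are the intervals of \emph{level} $h$.

\begin{lemma}\label{lem:load}
With probability at least $1-n^{-11}$, on every level each vertex lies in at most $16\log n+1$ of the sets $X_I$.
\end{lemma}
\begin{proof}
Fix a vertex $v$ and a level, with full-length intervals $I_1,\dots,I_q$. Let $N$ count the indices $j$ with $v\in X_{I_j}$. Condition on the unordered collection of the $q$ terminal sets that fill these intervals. Their order is uniformly random; reveal it backwards, from $I_q$ to $I_1$.

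The set $I_j$ is uniform among the $j$ sets that remain, and $X_{I_j}$ is the core that separates it from the other $j-1$. By Lemma~\ref{lem:three}, at most two choices put $v$ in $X_{I_j}$. So this event has probability at most $2/j$, whatever was revealed before. Therefore
\[
\mathbb{E}\bigl[2^N\bigr]\le\prod_{j=1}^q\Bigl(1+\frac2j\Bigr)=\frac{(q+1)(q+2)}2\le2n^2 .
\]
Markov's inequality gives $\Pr[N\ge16\log n]\le2n^{-14}$. A union bound over $n$ vertices and at most $n$ levels gives failure probability at most $2n^{-12}\le n^{-11}$. The short interval adds at most one to the count.
\end{proof}

\paragraph{A divide and conquer algorithm.}
We compute each core inside a core of the level above.

\begin{algorithm}[H]
\caption{Prefix mincuts.}\label{alg:prefix}
\begin{algorithmic}[1]
\For{$h=\lceil\log k\rceil,\dots,0$ and each interval $J=\{a+1,\dots,b\}$ of level $h$}
\If{$a=0$}
\State $X_J\gets V$.
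\Else
\State Let $I\supseteq J$ be the interval of level $h+1$, and let $R\gets X_I\setminus[a]$.
\State Call $\Flow(J,R)$ and set $X_J\gets X(J,V\setminus R)$.
\EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:prefix}]
If $a=0$, then $X_J=V$ because $G$ is connected. Otherwise \eqref{eq:mono} gives $X_J\subseteq X_I$, so $X_J\subseteq R$. Since $R$ misses $[a]$, the set $X_J$ is a $(J,V\setminus R)$-mincut. Its components all meet $J$, so $X_J\subseteq X(J,V\setminus R)$. The reverse inclusion is~\eqref{eq:mono}. This proves correctness.

By Fact~\ref{fact:flow}, the step for $J$ takes $O(\vol(X_I))$ time besides its flow call. Each interval $I$ serves at most two intervals $J$, and there are $O(\log k)$ levels. The bounds now follow from Lemma~\ref{lem:load}.
\end{proof}

\section{Steiner Cactus and Hypercactus Construction}\label{sec:cactus}

We now prove Theorem~\ref{thm:main}. No further randomness is used.

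\begin{definition}[Steiner hypercactus]\label{def:cactus}
A \emph{hypercactus} is built from one vertex by repeatedly attaching a \emph{piece} that shares exactly one vertex with what has been built. A piece is a cycle of ordinary edges or a single hyperedge. A \emph{cactus} is a hypercactus that is a graph.

A \emph{$\T$-Steiner (hyper)cactus} of $G$ is a (hyper)cactus $H$ with a map $\phi:\T\to V(H)$ such that:
\begin{enumerate}
\item cycle edges have weight $\lambda/2$ and all other hyperedges have weight $\lambda$;
\item for $\emptyset\ne A\subsetneq\T$, some Steiner mincut of $G$ separates $A$ from $\T\setminus A$ exactly when some global mincut of $H$ separates $\phi(A)$ from $\phi(\T\setminus A)$.
\end{enumerate}
\end{definition}

\subsection{The Decomposition Tree: Prior Works}

The family to be represented is
\[
\F=\{X\cap\T:\ X\text{ is a Steiner mincut and }1\notin X\}.
\]
Two sets \emph{overlap} if they intersect and neither contains the other.

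\begin{lemma}\label{lem:closed}
If $A,B\in\F$ overlap, then $A\cap B$, $A\cup B$, $A\setminus B$, and $B\setminus A$ are in $\F$.
\end{lemma}
\begin{proof}
Let $X,Y$ be Steiner mincuts giving $A,B$. Each of $X\cap Y$, $X\cup Y$, $X\setminus Y$, $Y\setminus X$ contains a terminal and misses $1$, so has value at least $\lambda$. Submodularity and posi-modularity force equality.
\end{proof}

Let $\M$ be $\F$ together with $\T$ and all its singletons, and call the sets in $\M$ \emph{members}. The added sets overlap nothing, so the following classical theorem on weakly partitive families applies. Appendix~\ref{app:tree} contains a proof.

\begin{theorem}[see~\cite{CHM81}]\label{thm:tree}
Let $\M$ be a family of nonempty subsets of $\T$ that contains $\T$ and all singletons, and is closed under intersection, union, and difference of overlapping sets. The members that overlap no member form a tree under inclusion; call them \emph{nodes}. Each internal node can be labeled \emph{prime}, \emph{linear}, or \emph{complete}, and the children of each linear node can be ordered, so that the members are exactly
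\begin{itemize}
\item the nodes,
\item the unions of consecutive children of a linear node, and
\item the nonempty unions of children of a complete node.
\end{itemize}
Linear and complete nodes have at least three children.
\end{theorem}

The \emph{blocks} of an internal node $S$ are the maximal members contained in $S\setminus\{\min S\}$. They partition this set, since the union of two intersecting members is a member. The \emph{spine} of $S$ is the tree path from $S$ down to the leaf $\{\min S\}$. A \emph{branch} is a child of a spine node that is not itself on the spine.

The only members containing terminal $1$ are $\{1\}$ and $\T$. So the root $\T$ is prime, and its children are $\{1\}$ and its blocks. Every other internal node is in $\F$.

\subsection{Our Framework}

Every Steiner cut that misses $1$ is an $i$-cut for some $i\ge2$, and conversely. Hence $\lambda=\min_{i\ge2}\C(X_i)$. Call $i\ge2$ \emph{tight} if $\C(X_i)=\lambda$. If $i$ is tight, the sets in $\F$ with least element $i$ are the terminal sets of the $i$-mincuts. Otherwise there are none. So for $i\ge2$, the largest member with least element $i$ is
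\[
U_i=\begin{cases}Y_i\cap\T&\text{if $i$ is tight,}\\ \{i\}&\text{otherwise.}\end{cases}
\]
The next three subsections prove the following lemmas.

\begin{lemma}[Regions]\label{lem:regions}
After $O(\sum_i\vol(X_i))$ preprocessing time, any $U_j$ can be listed in $O(|U_j|)$ time. Within the same preprocessing time we can find an $i$-mincut $R_i$ for each tight $i$, such that $R_i$ contains every node with least element $i$, and each vertex lies in at most twice as many sets $R_i$ as sets $X_i$.
\end{lemma}

\begin{lemma}[Spines]\label{lem:spine}
Let $S\ne\T$ be an internal node, given as a sorted list, and let $i=\min S$. From the residual network of $\Flow(\{i\},R_i)$ we can compute in $O(\vol(R_i))$ time the spine of $S$, the label and ordered children of each of its internal nodes, and a sorted list of each branch.
\end{lemma}

\begin{lemma}[Output]\label{lem:output}
Given the labeled tree, and knowing which singletons are in $\F$, we can build a $\T$-Steiner hypercactus in $O(k)$ time. It is a cactus if $G$ is a graph.
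\end{lemma}

\begin{algorithm}[H]
\caption{Steiner hypercactus.}\label{alg:main}
\begin{algorithmic}[1]
\State Order the terminals at random and compute $X_1,\dots,X_k$.\Comment{Theorem~\ref{thm:prefix}}
\State For each tight $i$, find $R_i$ and call $\Flow(\{i\},R_i)$.\Comment{Lemma~\ref{lem:regions}}
\State Create a prime root whose children are $\{1\}$ and the blocks of $\T$.\Comment{Lemma~\ref{lem:blocks}}
\While{some non-singleton node $S$ has no children yet}
\State Compute the spine of $S$ and its branches.\Comment{Lemma~\ref{lem:spine}}
\EndWhile
\State \Return the hypercactus of the tree.\Comment{Lemma~\ref{lem:output}}
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}]
A singleton $\{i\}$ is in $\F$ exactly when $i$ is tight and the smallest $i$-mincut has no other terminal. This cut lies in $R_i$, so by Fact~\ref{fact:flow} one search in the residual network decides the question. The lemmas now show that Algorithm~\ref{alg:main} is correct for every order of the terminals.

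All nodes with least element $i$ are found on one spine, so each residual network is used for at most one spine. With probability at least $1-n^{-11}$, Theorem~\ref{thm:prefix} and Lemma~\ref{lem:regions} put each vertex in $O(\log n)$ sets $X_i$ and $R_i$. Everything after the first line then adds $O(p\log n)$ to the time and to the total network size. This proves the theorem.

For the corollary, group the networks greedily into batches, closing a batch once its size reaches $p$. There are $O(\log k\log n)$ batches of size $O(p)$, and superadditivity applies to each. For graphs, a network has at most $n$ vertices and $m$ edges. Each vertex lies in $O(\log k\log n)$ regions, so the networks have $O(n\log k\log n)$ vertices and $O(m\log k\log n)$ edges in total. Here we close a batch once it has at least $n$ vertices or at least $m$ edges.
\end{proof}

\subsection{Computing the Regions}

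For graphs $X_i=Y_i$, and Lemma~\ref{lem:regions} holds with $R_i=X_i$. For hypergraphs we must recover the components of $Y_i$ outside its core. Call tight terminals $i$ and $j$ \emph{twins} if $\partial X_i=\partial X_j$; each is a twin of itself.

\begin{lemma}\label{lem:twins}
Let $i$ be tight. The components of $Y_i$ that contain a terminal are exactly the sets $X_j$ for the twins $j\ge i$ of $i$. Every nonempty union of them is a Steiner mincut.
\end{lemma}
\begin{proof}
Let $K$ be a union of components of $Y_i$ that contains a terminal. Then $\C(K)\ge\lambda=\C(Y_i)$, so \eqref{eq:comp} gives $\partial K=\partial Y_i$. In particular $K$ is a Steiner mincut, and $\partial X_i=\partial Y_i$.

Suppose $K$ is a single component, with least terminal $j\ge i$. Then $j$ is tight and $K$ is a connected $j$-mincut, so $K\subseteq X_j$. As $Y_i=Y(\{i,j\},[i-1])$, property~\eqref{eq:mono} gives $X_j\subseteq Y_i$. Since $X_j$ is connected, $X_j=K$. Hence $j$ is a twin of $i$.

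Conversely, let $j\ge i$ be a twin of $i$. Then $Y_i\cup X_j$ is an $i$-cut whose boundary is contained in $\partial Y_i$, so $X_j\subseteq Y_i$ by maximality. The set $X_j$ is connected, and no hyperedge inside $Y_i$ crosses it because $\partial X_j=\partial Y_i$. So it is a component of $Y_i$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:regions}]
Find the classes of twins by radix sorting the lists $\partial X_i$, and store the lists $X_i\cap\T$. By Lemma~\ref{lem:twins}, for tight $i$ the set $U_i$ is the disjoint union of $X_j\cap\T$ over the twins $j\ge i$. It can thus be listed in $O(|U_i|)$ time.

If $i$ is the least terminal in its class of twins, let $R_i$ be the union of $X_j$ over that class. Otherwise let $R_i=X_i$. These are $i$-mincuts, and each $X_j$ is used at most twice.

Let $S$ be a node with least element $i$, so $S\subseteq U_i$. In the first case $U_i\subseteq R_i$. In the second, let $h<i$ be a twin of $i$. By Lemma~\ref{lem:twins}, $(X_h\cup X_i)\cap\T$ is a member. It contains $i\in S$ and $h\notin S$, and it cannot overlap the node $S$, so it contains $S$. But $X_h$ misses $U_i$, since the cores of distinct twins are disjoint. Hence $S\subseteq X_i=R_i$.
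\end{proof}

\subsection{Computing a Spine}

\begin{lemma}\label{lem:blocks}
The blocks of an internal node $S$, given as a sorted list, can be found in $O(|S|)$ time.
\end{lemma}
\begin{proof}
A block with least element $j$ is contained in $U_j$. The member $U_j$ meets $S$, misses $\min S$, and does not overlap $S$. So it lies in $S\setminus\{\min S\}$ and equals the block. It suffices to scan $S\setminus\{\min S\}$ in increasing order and list $U_j$ whenever $j$ is not yet covered.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:spine}]
Since $S\in\F$, the terminal $i$ is tight. For $v\in S\setminus\{i\}$, let $M(v)\subseteq S$ be the smallest member containing $i$ and $v$. It exists because the members containing $i$ are closed under intersection. Define a preorder on $S\setminus\{i\}$ by
\[
u\preceq v\iff u\in M(v),
\]
and call its equivalence classes \emph{groups}.

\paragraph{Computing the groups.}
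Let $W$ be the smallest $i$-mincut that contains $v$ and lies in $R_i$. We claim that $W\cap\T=M(v)$. The set $W\cap\T$ is a member, so it contains $M(v)$. Conversely, $M(v)$ is in $\F$ and has least element $i$, so $M(v)=X\cap\T$ for an $i$-mincut $X$. By Lemma~\ref{lem:nest}, $X\cap R_i$ is also an $i$-mincut, and hence $W\subseteq X$.

Add an arc from every terminal of $S\setminus\{i\}$ to the source of the residual network. By the claim and Fact~\ref{fact:flow}, $u\preceq v$ holds exactly when $v$ reaches $u$. The strongly connected components, in reverse topological order, therefore give a list $P_1,\dots,P_q$ of the groups in which $P_a\prec P_b$ implies $a<b$. In one pass in the same order, compute for each component the largest index of a group that it reaches in another component. Then $P_a\prec P_{a+1}$ exactly when this index is $a$ for the component of $P_{a+1}$. With Lemma~\ref{lem:blocks}, we learn in $O(\vol(R_i))$ time, for all consecutive groups, whether they are comparable and whether they lie in a common block.

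\paragraph{Groups and blocks in the tree.}
Let $\{i\}=N_0\subset N_1\subset\dots\subset N_r=S$ be the spine, and call $N_s\setminus N_{s-1}$ the \emph{layer} of $N_s$. By Theorem~\ref{thm:tree}, a member inside $S\setminus\{i\}$ lies in one branch or is a union of branches of one spine node. So each block lies in one layer. For $v$ in a branch $C$ of $N_s$, the same theorem gives the following.
\begin{itemize}
\item If $N_s$ is prime, then $M(v)=N_s$. The layer is one group, and its blocks are its branches.
\item If $N_s$ is complete, then $M(v)=N_{s-1}\cup C$. The groups of the layer are its branches, and they are pairwise incomparable. The layer is one block.
\item If $N_s$ is linear, then $M(v)$ is the union of the children from $N_{s-1}$ to $C$. The groups of the layer are its branches. Two of them are comparable exactly when they are on the same side of $N_{s-1}$, and then the nearer one is smaller. Each nonempty side is one block.
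\end{itemize}
In all cases $N_{s-1}\subseteq M(v)\subseteq N_s$. So every group strictly precedes the groups of later layers, and each layer is a contiguous part of the list.

\paragraph{Reading the list.}
Our two questions thus determine how consecutive groups are placed:
\begin{center}
\begin{tabular}{l|ll}
 & in a common block & not in a common block\\\hline
comparable & same linear layer, same side & different layers\\
incomparable & same complete layer & same linear layer, opposite sides
\end{tabular}
\end{center}
Cut the list into layers according to the table. A layer with one group is prime, because the other types have at least two branches. Its branches are its blocks. In every other layer the branches are the groups, and the table gives the label. The children of a linear node $N_s$ are ordered as follows: the groups of one block in reverse list order, then $N_{s-1}$, then the groups of the other block, if any, in list order.

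We store the spine nodes only through their children. One scan of $S$ produces the sorted lists of all branches.
\end{proof}

\subsection{Returning a Correct Hypercactus}

The last step is the usual passage from a decomposition tree to a hypercactus; compare~\cite{Che99}.

\begin{proof}[Proof of Lemma~\ref{lem:output}]
Give each node one \emph{port} for its parent and one for each child. For a leaf or a prime node, all ports are the same vertex. For a linear node, the ports are distinct and form a cycle with edge weights $\lambda/2$, which visits the parent's port and then the children's ports in order. For a complete node, the ports are distinct and form one hyperedge of weight $\lambda$.

For each node $N\ne\T$, consider the two ports by which $N$ and its parent face each other. Join them by an edge of weight $\lambda$ if $N\in\F$, and identify them otherwise. Let $\phi(t)$ be the port of the leaf $\{t\}$. The result $H$ is a hypercactus of size $O(k)$.

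\paragraph{Correctness.}
Every piece that a cut of $H$ crosses contributes at least $\lambda$. So the global mincuts of $H$ are the cuts that cross just one piece, in exactly two edges if it is a cycle. Every such division of one piece extends uniquely to a mincut. The terminals on the side without $\phi(1)$ then form a node in $\F$, a union of consecutive children of a linear node, or a nonempty union of children of a complete node, and all these sets occur.

By Theorem~\ref{thm:tree} this list includes all of $\F$. It consists of members other than $\T$, so it only remains to check that each single child of a linear or complete node is in $\F$. Such a child is one of three consecutive children $C_1,C_2,C_3$, taking any order in the complete case. Lemma~\ref{lem:closed}, applied to $C_1\cup C_2$ and $C_2\cup C_3$, puts all three in $\F$.

\paragraph{Graphs.}
Suppose that $G$ is a graph and some complete node has children $C_1,C_2,C_3$. Pick $t_a\in C_a$. Take Steiner mincuts with terminal sets $C_1\cup C_2$, $C_1\cup C_3$, and $\T\setminus(C_2\cup C_3)$. These are mincuts that separate $t_2$, $t_3$, and $1$, respectively, from the other two of these three terminals. All of them contain $t_1$. In a graph the core is the largest mincut, so $t_1$ lies in three cores, contrary to Lemma~\ref{lem:three}. Hence there is no complete node, and $H$ is a cactus.
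\end{proof}

\section{Conclusion and Open Problems}

One random order of the terminals suffices to build a Steiner cactus or hypercactus with $O(\log^2 n)$ overhead over max-flow. Randomness enters only in Lemma~\ref{lem:load}. A deterministic algorithm would follow from a fast way to find an order in which the cores $X_I$ have near-linear total volume. We do not know how to find such an order. A second question is whether the factor $\log k$ can be removed. It comes only from Algorithm~\ref{alg:prefix}, as the networks from which the hypercactus is read have total size $O(p\log n)$.

\appendix
\section{Omitted Proof from Section~\ref{sec:cactus}}\label{app:tree}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
The union and intersection of any two intersecting members are members. The nodes include $\T$ and the singletons, and no two overlap, so they form a tree. A member that is not a node is a union of children of the smallest node containing it, since it overlaps no child and lies in none.

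Fix an internal node $N$, and call a member \emph{local} if it is a union of children of $N$. If the only local members are $N$ and its children, label $N$ prime. Any other local member $A$ is not a node, so some member $B$ overlaps it. This $B$ lies in $N$ but in no child of $N$, so it is local too.

\paragraph{Ordering the children.}
Choose such an $A$ maximal. Then $A\cup B=N$. So $(A\setminus B,\ A\cap B,\ B\setminus A)$ is an ordered partition of $N$ into unions of children in which all prefixes and suffixes are members. Among such partitions take one with the most parts. Every union of consecutive parts is a member, being the intersection of a prefix and a suffix.

Suppose a part $D$ is not a child. Then some local member $B'$ overlaps $D$. Reversing the order if needed, $B'$ meets the union $L$ of the parts before $D$. Thus
\[
L'=(L\cup B')\cap(L\cup D)=L\cup(B'\cap D)
\]
is a member. It overlaps the suffix $N\setminus L$, so $N\setminus L'$ is a member as well. We could therefore split $D$ into $B'\cap D$ and $D\setminus B'$, a contradiction. Hence the parts are the children, and there are at least three. If every local member is a union of consecutive children, label $N$ linear.

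\paragraph{The complete case.}
Otherwise, identify the children with their positions in the order, and call two children \emph{adjacent} if together they form a member. Consecutive children are adjacent. Some local member contains children $a$ and $b>a+1$ and none between them. Intersecting it with $\{a,\dots,b\}$ shows that $a$ and $b$ are adjacent. Then $\{a,a+1,b\}$ is a member, and intersecting it with $\{a+1,\dots,b\}$ shows that $a+1$ and $b$ are adjacent.

Extend this triangle to a maximal clique $Q$. If $Q$ omits a child, then some $x\notin Q$ is adjacent to some $y\in Q$. For any $z\in Q\setminus\{y\}$, choose a third element $z'\in Q$. The members $\{x,y,z\}$ and $\{y,z'\}$ overlap, and their difference shows that $x$ is adjacent to $z$. This contradicts the maximality of $Q$. So all children are pairwise adjacent, every nonempty union of them is a member, and we label $N$ complete.
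\end{proof}

\end{document}
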